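\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\myparagraph}[1]{\paragraph{#1.}}
\newcommand{\emphi}[1]{\textbf{\emph{#1}}}
\newcommand{\ANN}{\textsf{ANN}\xspace}
\newcommand{\AVD}{\textsf{AVD}\xspace}
\newcommand{\WSPD}{\textsf{WSPD}\xspace}
\newcommand{\etal}{\textit{et~al.}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\net}{\mathsf{net}}

\begin{document}

\title{Nearest Neighbor Search for Low Dimensional Queries:\\
   A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    Har-Peled and Kumar showed that linear space and logarithmic query
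    time suffice for approximate nearest neighbor search in any metric
    space, as long as the queries come from a subspace of low doubling
    dimension. We give a short proof of their theorem, with the same
    bounds. Its only tool is the standard data-structure for searching
    inside a doubling space, used as a black box.
\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in a metric space $(\X,\dist)$. In
nearest neighbor search, one stores $P$ so that a point close to a
query $q$ can be reported without scanning the whole set. A point
$y \in P$ is a \emphi{$t$-approximate nearest neighbor} ($t$-\ANN) of
$q$ if $\dist(q,y) \leq t \cdot \dist(q,P)$, where
$\dist(q,P) = \min_{p \in P} \dist(q,p)$.

\myparagraph{Euclidean space}
In fixed dimension, the approximate Voronoi diagram (\AVD) of Har-Peled
\cite{Har01} finds a $(1+\eps)$-\ANN in $O(\log(n/\eps))$ time. Its
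size exceeds linear by a factor polylogarithmic in $n$. Arya and
Malamatos \cite{AM02} removed this factor using the well-separated pair
decomposition (\WSPD) \cite{CK95}.

\myparagraph{Metric spaces}
A metric space has \emphi{doubling dimension} at most $\tau$ if each of
its balls is covered by $2^\tau$ balls of half the radius. When both
the data and the queries lie in such a space, Har-Peled and Mendel
\cite{HM06} and Cole and Gottlieb \cite{CG06} achieve linear space and
query time $2^{O(\tau)} \log n + \eps^{-O(\tau)}$. The second term is
unavoidable if a query may only be compared with data points
\cite{HM06}. Arya \etal \cite{AMVX26} eliminate it by storing auxiliary
points, and obtain space--time tradeoffs with explicit exponents. They
use net-trees, a hierarchy of overlapping regions, and a \WSPD charging
argument.

\myparagraph{The problem}
Har-Peled and Kumar \cite{HK13} allow the data to be arbitrary, and
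assume only that the queries lie in a subspace $\M \subseteq \X$ of
doubling dimension $\tau$. Their main theorem gives query time
$2^{O(\tau)} \log(n/\eps)$ with $n \eps^{-O(\tau)}$ space. The proof
first obtains a $6$-\ANN from an embedding of constant distortion. It
improves this to a $(1+\eps)$-\ANN by exploring an augmented net-tree.
Finally, it speeds up the query by building a \WSPD of the embedded
points, and analyzing each pair in terms of its separation and its
distance from $\M$. Driemel \etal \cite{DHPSY26} recently adapted the
intermediate data-structure for use in clustering.

\myparagraph{Our results}
We derive the main theorem of \cite{HK13} from the \ANN data-structure
of \cite{HM06}, without looking inside it. There is no \WSPD, no
net-tree manipulation, and no preliminary constant factor algorithm.
The proof has three steps.
\begin{enumerate}
    \item Replace each data point by a few points of
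    $\M \times \mathbb{R}$. A single black-box query in this space then
    gives a $(1+\eps)$-\ANN, in
    $2^{O(\tau)} \log n + \eps^{-O(\tau)}$ time.

    \item Order the data \emph{arbitrarily}, link each point to a
    nearby predecessor, and precompute answers on nets whose scales are
    determined by the link lengths. This gives the desired query time,
    but wastes powers of $\log n$ in space and preprocessing.

    \item Observe that the waste is harmless. Either the term
    $\eps^{-O(\tau)}$ in the first step is at most $\log n$, and the
    first data-structure is already fast enough, or powers of $\log n$
    disappear into the factor $\eps^{-O(\tau)}$.
\end{enumerate}
The last observation is what allows a crude tree to take the place of
the \WSPD.

\myparagraph{Borrowed ideas}
The nets around projected data points, the space
$\M \times \mathbb{R}$, and the use of a $2$-\ANN search among points
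with precomputed answers all come from \cite{HK13}.
Lemma~\ref{lem:proxy} is due, in this form, to Driemel \etal
\cite[Section~1.3]{DHPSY26}, and we include its short proof. Turning an
additive weight into a coordinate is a standard device. Covering
logarithmically many scales for each edge of a rough spanning tree goes
back to \cite{Har01}; see \cite{GHSV26} for a recent relative. Links to
nearest predecessors are familiar for greedy orderings \cite{CSS24},
and our way of searching a prefix is that of Bentley and Saxe
\cite{BS80}. The contribution here is the combination in the three
steps above, and the analysis in Lemma~\ref{lem:correct}.

\myparagraph{Organization}
Section~\ref{sec:prelim} fixes the model and states the one result we
quote. Section~\ref{sec:slow} carries out the first step, and
Section~\ref{sec:fast} the other two, ending with the main theorem
(Theorem~\ref{thm:main}). We close with some remarks in
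Section~\ref{sec:conclusions}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Problem and Model}
\label{sec:model}

\myparagraph{The Problem}
The input is a set $P \subseteq \X$ of $n$ points, a subspace
$\M \subseteq \X$ of doubling dimension at most $\tau$, and a parameter
$\eps \in (0,1/2]$. Here $\tau \geq 1$ is known. Each query is a point
$q \in \M$, and asks for a $(1+\eps)$-\ANN of $q$ in $P$. All constants
hidden by $O(\cdot)$ are absolute, so factors of $2^{O(\tau)}$ and
$\log(1/\eps)$ are absorbed by $\eps^{-O(\tau)}$. Logarithms are base
two, and are taken to be at least one.

\myparagraph{Model}
We work in the model of \cite{HK13}. A point occupies constant space,
and three operations are available.
\begin{itemize}
    \item The distance between two points is computed in constant time.

    \item For $a \in \M$ and $0 < r \leq R/2$, a set
    $\net(a,R,r) \subseteq \M$ of size $(R/r)^{O(\tau)}$ is computed in
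    $(R/r)^{O(\tau)}$ time. Every point of $\M$ within distance $R$ of
    $a$ is within distance $r$ of this set.

    \item For $p \in P$, a point $\alpha(p)$ of $\M$ nearest to $p$ is
    computed in constant time.
\end{itemize}
The definition of $\alpha$ and the triangle inequality give, for all
$q \in \M$ and $p \in P$,
\begin{equation}
    \label{eq:proj}
    \dist(p,\alpha(p)) \leq \dist(q,p)
    \qquad \text{and} \qquad
    \dist(q,\alpha(p)) \leq 2\, \dist(q,p).
\end{equation}

\subsection{Searching inside a doubling space}

\begin{theorem}[{\cite[Theorem 4.4]{HM06}}]
    \label{thm:box}
    Let $S$ be a set of $m$ points in a metric space $\Y$ of doubling
    dimension at most $k$. In $2^{O(k)} m \log m$ expected time, one
    can build a data-structure of size $2^{O(k)} m$ that, given
    $q \in \Y$ and $\delta \in (0,1]$, returns a $(1+\delta)$-\ANN of
    $q$ in $S$ in $2^{O(k)} \log m + \delta^{-O(k)}$ time.
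\end{theorem}

Only the construction time is random; the query time is worst case and
the answer is always correct. If a list to which we apply the theorem
has repeated points, we sort it and keep one copy of each. (One can
instead separate the copies by symbolic perturbation, as in
\cite{HK13}.)

\section{Answering $(1+\eps)$-\ANN by lifting}
\label{sec:slow}

\myparagraph{Proxies}
In this section, let $\delta = \eps/9$. For $p \in P$, write
$h = \dist(p,\alpha(p))$, and define its set of \emphi{proxies} by
\[
    U(p) = \{\alpha(p)\} \cup \net\bigl(\alpha(p),\, h/\delta,\,
    \delta h\bigr),
\]
where the net is omitted if $h = 0$. This set has $\eps^{-O(\tau)}$
points.

\begin{lemma}
    \label{lem:proxy}
    For every $q \in \M$ and $p \in P$, some $u \in U(p)$ satisfies
    $\dist(q,u) + \dist(u,p) \leq (1+4\delta)\, \dist(q,p)$.
\end{lemma}

\begin{proof}
    By the triangle inequality, it suffices to find a proxy within
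    distance $2\delta\, \dist(q,p)$ of either $q$ or $p$. We use
    \eqref{eq:proj}. If $\dist(q,\alpha(p)) < h/\delta$, then the net
    has a point within distance $\delta h \leq \delta\, \dist(q,p)$ of
    $q$. Otherwise, the distance from $\alpha(p)$ to $p$ is
    $h \leq \delta\, \dist(q,\alpha(p)) \leq 2\delta\, \dist(q,p)$.
\end{proof}

\myparagraph{Construction}
Give $\Y = \M \times \mathbb{R}$ the metric
$\dist_\Y\bigl((u,s),(v,t)\bigr) = \dist(u,v) + |s-t|$. A ball of
radius $r$ in $\Y$ is covered by $4^\tau \cdot 4$ sets, each the
product of a ball of radius $r/4$ in $\M$ and an interval of length
$r/2$. Each such product fits in a ball of radius $r/2$, so $\Y$ has
doubling dimension at most $2\tau+2$. Build the data-structure of
Theorem~\ref{thm:box} on the set
\[
    S = \bigl\{ (u, \dist(u,p)) \bigm| p \in P,\ u \in U(p) \bigr\}
    \subseteq \Y,
\]
and store with each element a point $p$ that generated it.

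\myparagraph{Answering a query}
Given $q \in \M$, find a $(1+\delta)$-\ANN of $(q,0)$ in $S$, and
return the point of $P$ stored with it.

\begin{theorem}
    \label{thm:slow}
    In $n \eps^{-O(\tau)} \log n$ expected time, one can build a
    data-structure of size $n \eps^{-O(\tau)}$ that finds a
    $(1+\eps)$-\ANN in $P$ of any $q \in \M$ in
    $2^{O(\tau)} \log n + \eps^{-O(\tau)}$ time.
\end{theorem}

\begin{proof}
    The distance in $\Y$ from $(q,0)$ to $(u,\dist(u,p))$ is exactly
    $\dist(q,u) + \dist(u,p)$. This is always at least $\dist(q,p)$,
    and by Lemma~\ref{lem:proxy} it is at most
    $(1+4\delta)\, \dist(q,P)$ for some element of $S$. The returned
    point is therefore within distance
    $(1+\delta)(1+4\delta)\, \dist(q,P) \leq (1+\eps)\, \dist(q,P)$ of
    $q$. The resource bounds follow from Theorem~\ref{thm:box}, as
    $|S| \leq n \eps^{-O(\tau)}$ and
    $\log |S| \leq \log n + O(\tau \log(1/\eps))$.
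\end{proof}

\section{Answering $(1+\eps)$-\ANN in logarithmic time}
\label{sec:fast}

We now use Theorem~\ref{thm:slow} to precompute answers at a set
$\C \subseteq \M$ of \emphi{centers}. A query will either be very close
to a center, or see all the nearby data as one tiny cluster. In both
cases, the answer stored at an approximately nearest center is good
enough.

\subsection{The construction}

In this section, let $\delta = \eps/300$, and let $p_1, \ldots, p_n$ be
the points of $P$ in any order.

\myparagraph{Searching a prefix}
A \emphi{block} is a set $\{p_i \mid a 2^b < i \leq (a+1) 2^b\}$, for
integers $a,b \geq 0$ with $(a+1)2^b \leq n$. Apply
Theorem~\ref{thm:slow}, with accuracy $\delta$, to every block. Each
point is in $O(\log n)$ blocks, so this takes
$n \eps^{-O(\tau)} \log^2 n$ expected time. By the binary expansion of
$j$, the prefix $\{p_1,\ldots,p_j\}$ is a union of $O(\log n)$ blocks.
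Querying these and keeping the best answer, we can find a
$(1+\delta)$-\ANN in any prefix, for any point of $\M$, in
$\eps^{-O(\tau)} \log^2 n$ time.

\myparagraph{The data-structure}
The preprocessing and the query algorithm are given in
Figure~\ref{fig:alg}. Steps 1 and 3 use prefix searches, and the block
data-structures are discarded afterwards.

\begin{figure}[ht]
    \centering
    \fbox{\begin{minipage}{0.93\linewidth}
        \textbf{Preprocessing.}
        \begin{enumerate}
            \item For $i = 2,\ldots,n$, \emphi{link} $p_i$ to a
            $(1+\delta)$-\ANN of $\alpha(p_i)$ in
            $\{p_1,\ldots,p_{i-1}\}$. Let $\ell_i > 0$ be the distance
            from $p_i$ to that point.

            \item Let $\C$ consist of $\alpha(p_1),\ldots,\alpha(p_n)$
            and of all the nets
            \[
                \net\bigl(\alpha(p_i),\, 2^k \ell_i,\,
                \delta\, 2^k \ell_i\bigr),
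            \]
            for $2 \leq i \leq n$ and integers $k \geq 0$ with
            $2^k \leq 50n/\delta$.

            \item \emphi{Label} each $c \in \C$ with a
            $(1+\delta)$-\ANN of $c$ in $P$.

            \item Build the data-structure of Theorem~\ref{thm:box} on
            $\C \subseteq \M$.
        \end{enumerate}
        \textbf{Query $q \in \M$.} Find a $2$-\ANN $c$ of $q$ in $\C$,
        and return the label of $c$.
    \end{minipage}}
    \caption{Building and querying the labeled centers.}
    \label{fig:alg}
\end{figure}

\subsection{Analysis}

\begin{lemma}
    \label{lem:correct}
    For every $q \in \M$, the algorithm of Figure~\ref{fig:alg} returns
    a $(1+\eps)$-\ANN of $q$ in $P$.
\end{lemma}

\begin{proof}
    Let $x$ be a nearest neighbor of $q$ in $P$, let $f = \dist(q,x)$,
    and let $y$ be the label of the center $c$ found by the query. We
    have $\dist(c,y) \leq (1+\delta)(\dist(c,q) + f)$ and
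    $\dist(q,c) \leq 2\, \dist(q,\C)$, so
    \begin{equation}
        \label{eq:label}
        \dist(q,y) \leq \dist(q,c) + \dist(c,y)
        \leq (1+\delta) f + 5\, \dist(q,\C).
    \end{equation}
    Since $\alpha(x) \in \C$, \eqref{eq:proj} gives
    $\dist(q,\C) \leq 2f$, and hence $\dist(q,y) \leq (11+\delta) f$.

    Call the link of $p_i$ \emph{short} if $\ell_i \leq \delta f/n$.
    Starting at $x$, follow links for as long as they are short, and
    let $x'$ be the point where this stops. Indices decrease along
    links, so there are fewer than $n$ steps and
    $\dist(x,x') \leq \delta f$. Obtain $y'$ from $y$ in the same way.
    If $x' = y'$, then $\dist(q,y) \leq (1+2\delta) f$ and we are done.

    Otherwise, $\{x',y'\} = \{p_j,p_i\}$ with $j < i$. Then $p_i$ has a
    link, and this link is not short. Both $p_i$ and $p_j$ are within
    distance $12f$ of $q$. So, by \eqref{eq:proj}, the point
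    $a = \alpha(p_i)$ satisfies $\dist(p_i,a) \leq 12f$ and
    $\dist(q,a) \leq 24f$, and thus $\dist(a,p_j) \leq 36f$. As $p_j$
    was a candidate for the link of $p_i$, we get
    \[
        \delta f/n \;<\; \ell_i \;\leq\; 12f + (1+\delta)\, 36f
        \;\leq\; 49f.
    \]
    Hence there is an integer $k \geq 0$ with
    $25f \leq 2^k \ell_i < 50f$, and it satisfies $2^k < 50n/\delta$.
    The net for this $i$ and $k$ is part of $\C$, and the ball it
    covers contains $q$. Therefore $\dist(q,\C) \leq 50 \delta f$, and
    \eqref{eq:label} yields
    $\dist(q,y) \leq (1+251\delta) f \leq (1+\eps) f$.
\end{proof}

\begin{lemma}
    \label{lem:cost}
    The data-structure of Figure~\ref{fig:alg} has size
    $n \eps^{-O(\tau)} \log n$, expected construction time
    $n \eps^{-O(\tau)} \log^3 n$, and query time
    $2^{O(\tau)} \log(n/\eps)$.
\end{lemma}

\begin{proof}
    There are $O(n \log(n/\eps))$ nets, each with $\eps^{-O(\tau)}$
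    points, so $|\C| \leq n \eps^{-O(\tau)} \log n$ and
    $\log |\C| = O(\tau \log(n/\eps))$. Steps 1 and 3 make at most
    $n + |\C|$ prefix searches, each in $\eps^{-O(\tau)} \log^2 n$
    time. The remaining bounds are those of Theorem~\ref{thm:box} for
    $\C$, queried with approximation factor $2$.
\end{proof}

\subsection{The result}

\begin{theorem}[{\cite[Theorem 5.4]{HK13}}]
    \label{thm:main}
    Let $P$ be a set of $n$ points in a metric space $\X$, let
    $\M \subseteq \X$ have doubling dimension $\tau$, and let
    $\eps \in (0,1/2]$. In the model of Section~\ref{sec:model}, there
    is a data-structure of size $n \eps^{-O(\tau)}$ that finds a
    $(1+\eps)$-\ANN in $P$ of any query $q \in \M$ in
    $2^{O(\tau)} \log(n/\eps)$ time. It can be built in
    $n \eps^{-O(\tau)} \log n$ expected time.
\end{theorem}

\begin{proof}
    Fix an absolute constant $\beta$ such that the query time in
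    Theorem~\ref{thm:slow} is at most
    $2^{\beta\tau} \log n + \eps^{-\beta\tau}$. If
    $\eps^{-\beta\tau} \leq \log n$, then this is
    $2^{O(\tau)} \log n$, and the data-structure of
    Theorem~\ref{thm:slow} meets all the bounds.

    Otherwise $\log n < \eps^{-\beta\tau}$, and we use the
    data-structure of Figure~\ref{fig:alg}. It is correct by
    Lemma~\ref{lem:correct}. By Lemma~\ref{lem:cost} it has the
    required query time, and since $\log^3 n < \eps^{-3\beta\tau}$, its
    size and expected construction time are both $n \eps^{-O(\tau)}$.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

We showed that the main theorem of Har-Peled and Kumar follows, by a
short reduction, from \ANN search inside a doubling space. The
reduction is deterministic. As in \cite{HK13}, the preprocessing time
is an expectation only because of Theorem~\ref{thm:box}. Substituting
the deterministic data-structure of Cole and Gottlieb \cite{CG06},
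which has the same bounds, makes it worst case.

The final case distinction enlarges the constant in the exponent of
$\eps^{-O(\tau)}$, which \cite{HK13} also leave unspecified. Explicit
exponents, such as those of \cite{AMVX26} for $P \subseteq \M$, need a
finer argument. The separate online construction in
\cite[Section~6]{HK13}, for an unknown query subspace, is not treated
here.

\begin{thebibliography}{DHPSY26}

\bibitem[AM02]{AM02}
S.~Arya and T.~Malamatos.
\newblock Linear-size approximate Voronoi diagrams.
\newblock In \emph{Proc. 13th ACM-SIAM Sympos. Discrete Algorithms},
pages 147--155, 2002.

\bibitem[AMVX26]{AMVX26}
S.~Arya, D.~M. Mount, A.~Vigneron, and J.~Xia.
\newblock Space--time tradeoffs for proximity searching in doubling
spaces.
\newblock arXiv:2611.36466, 2026. Preliminary version in \emph{Proc.
16th European Sympos. Algorithms}, pages 112--123, 2008.

\bibitem[BS80]{BS80}
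J.~L. Bentley and J.~B. Saxe.
\newblock Decomposable searching problems I: Static-to-dynamic
transformation.
\newblock \emph{J. Algorithms}, 1(4):301--358, 1980.

\bibitem[CG06]{CG06}
R.~Cole and L.-A. Gottlieb.
\newblock Searching dynamic point sets in spaces with bounded doubling
dimension.
\newblock In \emph{Proc. 38th ACM Sympos. Theory Comput.}, pages
574--583, 2006.

\bibitem[CK95]{CK95}
P.~B. Callahan and S.~R. Kosaraju.
\newblock A decomposition of multidimensional point sets with
applications to $k$-nearest-neighbors and $n$-body potential fields.
\newblock \emph{J. ACM}, 42(1):67--90, 1995.

\bibitem[CSS24]{CSS24}
O.~Chubet, D.~Sheehy, and S.~Sheth.
\newblock Simple construction of greedy trees and greedy permutations.
\newblock arXiv:2412.02554, 2024.

\bibitem[DHPSY26]{DHPSY26}
A.~Driemel, J.~H\"ockendorff, I.~Psarros, C.~Sohler, and D.~Yue.
\newblock Near linear time approximation schemes for clustering of
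partially doubling metrics.
\newblock arXiv:2603.24336, 2026.

\bibitem[GHSV26]{GHSV26}
J.~Giliberti, S.~Har-Peled, J.~Sauer, and A.~Vakilian.
\newblock Graph-based nearest-neighbor search without the spread.
\newblock arXiv:2602.06633, 2026.

\bibitem[Har01]{Har01}
S.~Har-Peled.
\newblock A replacement for Voronoi diagrams of near linear size.
\newblock In \emph{Proc. 42nd IEEE Sympos. Found. Comput. Sci.}, pages
94--103, 2001.

\bibitem[HK13]{HK13}
S.~Har-Peled and N.~Kumar.
\newblock Approximate nearest neighbor search for low-dimensional
queries.
\newblock \emph{SIAM J. Comput.}, 42(1):138--159, 2013. Numbering
follows arXiv:1007.3296.

\bibitem[HM06]{HM06}
S.~Har-Peled and M.~Mendel.
\newblock Fast construction of nets in low-dimensional metrics and
their applications.
\newblock \emph{SIAM J. Comput.}, 35(5):1148--1184, 2006.

\end{thebibliography}

\end{document}
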